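\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, stmaryrd, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{claim}{\bf Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{problem}[theorem]{\bf Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\Le}{\mathsf L}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title[On sets of lengths of Mori domains]{On sets of lengths of Mori domains, with a focus on infinite residue rings}
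\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Structure Theorem for Sets of Lengths is a central finiteness result of factorization theory. For Mori domains with non-zero conductor and finite class groups it is known to hold if the residue ring modulo the conductor is finite, and it has been an open problem whether this assumption is needed. We prove the theorem when the residue ring is merely quasi-artinian, in any dimension and over arbitrary residue fields. We also prove it for all Noetherian domains with finite normalization for which finitely many explicit class groups are finite; here embedded primes are allowed. For local rings of varieties over an infinite perfect field this condition is necessary: if it fails, then every finite non-empty subset of $\N_{\ge 2}$ is a set of lengths. It follows that the hypothesis on the residue ring cannot be dropped altogether.
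\end{abstract}

\maketitle

\section{Introduction}

A domain is Mori if it satisfies the ascending chain condition on divisorial ideals; Noetherian domains and Krull domains are the standard examples. The set of lengths of a non-zero element of a Mori domain is the finite set of all $k$ such that the element is a product of $k$ atoms. The Structure Theorem for Sets of Lengths holds for the domain if these sets have bounded gaps and are periodic, with bounded period, apart from an initial and an end part of bounded size. It was first proved for rings of integers \cite{Ge88}, and it holds for Krull domains with finite class group \cite[Chapter 4]{GHK}. In the one-dimensional local case it holds for all Mori domains. Indeed, these are strongly primary and hence locally tame by Geroldinger and Roitman \cite{GR}, and the sets of lengths of locally tame strongly primary monoids are described by Geroldinger, Gotti, and Tringali in \cite[Theorem 4.1]{GGT}.

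Less is known in higher dimension. Let $R$ be a Mori domain with complete integral closure $\widehat R$ and non-zero conductor $\mf f$, and suppose that the $v$-class groups of $R$ and $\widehat R$ are finite. The Structure Theorem holds if $R$ is weakly Krull or if $\widehat R/\mf f$ is finite \cite[Section 4.7]{GHK}, and it holds if $R$ is globally tame \cite{GK}. This leaves out rings as simple as the local ring obtained by gluing two points of the complex plane $\C^2$. Geroldinger and Hassler \cite{GH}, in the semilocal case, and Kainrath \cite{Ka16}, in general, replaced the finiteness of $\widehat R/\mf f$ by the condition that a suitable localization of this ring be quasi-artinian. They obtained local tameness and the finiteness of the catenary degree, and the structure of \emph{unions} of sets of lengths is also known in this setting \cite[Corollary 1.2]{Zh}. The sets of lengths themselves remained out of reach. With reference to \cite{GH, Ka16}, Geroldinger \cite[Section 5]{Ge16} records as an open problem whether the Structure Theorem needs a finite residue ring. More broadly, \cite[Problem A]{GZ} asks for an algebraic characterization of the Noetherian domains with such arithmetic finiteness properties.

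We solve the first problem and contribute to the second. In Section \ref{sec:domains} we prove the Structure Theorem for the whole class of Mori domains just described (Theorem \ref{thm:mori}). Then we turn to a Noetherian domain $R$ with finite normalization $D$, where the quasi-artinian condition fails as soon as $D/R$ has an embedded prime. To each set $\Sigma$ of associated primes of $D/R$ we attach a class group $\mathcal C_\Sigma(R)$. If these finitely many groups are finite, then $R$ is locally tame, has finite catenary degree, and satisfies the Structure Theorem (Theorem \ref{thm:noetherian}). Section \ref{sec:varieties} shows that this is the right hypothesis. For local rings of varieties over an infinite perfect field, it is equivalent to the Structure Theorem, and if it fails, then every finite non-empty subset of $\N_{\ge 2}$ is a set of lengths (Theorem \ref{thm:converse}). The latter can happen even if both $v$-class groups are trivial (Example \ref{ex:embedded}).

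The positive results rest on a Structure Theorem for a class of monoids, called stratified, which we establish in Section \ref{sec:stratified} (Theorem \ref{thm:structure}). The idea of sorting the prime divisors into finitely many types goes back to C-monoids and weakly C-monoids \cite{GHK, GH}. Over infinite residue fields, primes of the same type need not be interchangeable, so that no finite class semigroup is available. In place of the usual machinery of pattern ideals \cite[Section 4.3]{GHK}, we work with one element at a time and separate the length differences that have many disjoint small witnesses in this element from those that have few. Our results do not cover domains with zero conductor, so they complement \cite[Theorem 4.1]{GGT} but do not contain it.

\section{Background on monoids and domains} \label{sec:background}

\subsection{General notation}
We write $\N$ and $\N_0$ for the positive and the non-negative integers, and $\llb a,b \rrb = \{x \in \Z : a \le x \le b\}$. We often use the following consequence of the pigeonhole principle.
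\begin{equation} \label{eq:dav}
\text{Any $|G|$ elements of a finite abelian group $G$ have a non-empty subproduct equal to $1$.}
\end{equation}

\subsection{Monoids and their arithmetic}
Monoids are commutative and cancellative, and our terminology is that of \cite{GHK, GGT}. The unit group of a monoid $H$ is $H^\times$, and $x \mid_H y$ means that $y \in xH$. The free commutative monoid with basis $P$ is $\mathcal F(P)$, and $|E|$ is the length of $E \in \mathcal F(P)$. A homomorphism $\partial \colon D \to \mathcal F(P)$ is a \emph{divisor homomorphism} if $\partial x \mid \partial y$ implies $x \mid_D y$.

Suppose that every $a \in H$ has a finite non-empty set of lengths $\Le(a)$, where $\Le(a) = \{0\}$ for units. We put $\mathscr L(H) = \{\Le(a) : a \in H\}$, and we let $\Delta(H)$ be the set of differences of consecutive elements of the sets in $\mathscr L(H)$. Moreover, $\rho_k(H)$ is the supremum of $\max L$ over all $L \in \mathscr L(H)$ containing $k$, and $\rho(H)$ is the supremum of $\max L/\min L$ over all $L \ne \{0\}$.

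The \emph{distance} of two factorizations is the larger of the two lengths that remain after common atoms are cancelled. The \emph{catenary degree} $\mathsf c(H)$ is the least $N$ such that any two factorizations of an element are joined by a chain of factorizations of this element with successive distances at most $N$. Every element of $\Delta(H)$ is at most $\mathsf c(H)$. For an atom $u$, the \emph{tame degree} $\mathsf t(H,u)$ is the least $N$ such that every factorization of an element of $uH$ is within distance $N$ of one containing $u$. The monoid is \emph{locally tame} if all $\mathsf t(H,u)$ are finite and \emph{globally tame} if they are bounded. Global tameness implies $\rho(H) < \infty$ \cite[Theorem 1.6.6]{GHK}.

We say that the \emph{Structure Theorem for Sets of Lengths} holds for $H$, with bound $M \in \N$, if $\Delta(H)$ is finite and for each $L \in \mathscr L(H)$ with $\max L - \min L \ge 2M$ there is $d \in \Delta(H)$ such that
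\begin{equation} \label{eq:stsl}
(L + d\Z) \cap \llb \min L + M, \max L - M \rrb \subset L \,.
\end{equation}
If $\Delta(H) \ne \emptyset$, then every set of lengths is an almost arithmetical multiprogression with difference in $\Delta(H)$ and bound $2M + \max \Delta(H)$, which is the usual formulation.

\subsection{Domains and their class groups}
Arithmetic notions for a domain $R$ refer to its monoid $R^\bullet$ of non-zero elements. For a Krull domain $D$ we denote by $\mf X(D)$ the set of height-one primes and by $\mathcal C(D)$ the class group. The map $\dv(x) = \sum_{\mf q} \mathsf v_{\mf q}(x) \mf q$, written multiplicatively, is a divisor homomorphism $\partial \colon D^\bullet \to \mathcal F(\mf X(D))$. An element $x \in D^\bullet$ lies in a prime ideal $\mf P$ if and only if it lies in some $\mf q \in \mf X(D)$ with $\mf q \subset \mf P$.

Let $R$ be a Mori domain with $v$-class group $\mathcal C_v(R)$ and conductor $\mf f = (R : \widehat R) \ne \{0\}$. Then $\widehat R$ is Krull \cite[Theorem 2.3.5]{GHK}. An element $s \in R^\bullet$ is \emph{regular} if it is not a zero divisor on $\widehat R/R$. A ring is \emph{quasi-artinian} if it is semilocal with nilpotent Jacobson radical; equivalently, it is a finite product of local rings with nilpotent maximal ideals.

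Now let $R$ be a Noetherian domain whose integral closure $D$ is a finitely generated $R$-module, and let $\mathscr P$ be the finite set $\Ass_R(D/R)$. For $\Sigma \subset \mathscr P$ we set
\[
U_\Sigma = R^\bullet \setminus \bigcup_{\mf p \in \Sigma} \mf p\,, \qquad \mf X_\Sigma = \{\mf q \in \mf X(D) : \mf q \cap U_\Sigma \ne \emptyset\}\,,
\]
and a subscript $\Sigma$ on an $R$-module denotes localization at $U_\Sigma$. We define
\[
\mathcal C_\Sigma(R) = \Z^{(\mf X_\Sigma)} / \dv(R_\Sigma^\times) \,.
\]
This is a ray class group, formed with the divisors that avoid $\Sigma$. We have $\mathcal C_\emptyset(R) = \mathcal C(D)$, and $\mathcal C_\Sigma(R) = 0$ if $R$ is local with maximal ideal in $\Sigma$. The map $\dv$ induces an embedding
\begin{equation} \label{eq:embed}
D_\Sigma^\times / R_\Sigma^\times D^\times \hookrightarrow \mathcal C_\Sigma(R) \,,
\end{equation}
which is an isomorphism if $D$ is factorial.

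\section{Sets of lengths of stratified monoids} \label{sec:stratified}

\subsection{Stratified monoids}
Let $\partial \colon D \to \mathcal F(P)$ be a divisor homomorphism, and let $P = \biguplus_{\tau \in T} P_\tau$, where $T$ is a finite non-empty set whose elements we call \emph{types}. The \emph{primes of} $x \in D$ are those of $\partial x$, counted with multiplicity. We write $|x|$ for their number, $|x|_\tau$ for the number of those in $P_\tau$, and $T(x) = \{\tau : |x|_\tau > 0\}$. Thus $x \in D^\times$ if and only if $|x| = 0$. Given $\alpha \in \N$, we call $x$ \emph{deep on} $\Theta \subset T$ if $|x|_\tau \ge \alpha$ for all $\tau \in \Theta$.

\begin{definition}
A submonoid $H \subset D$ with $H^\times = H \cap D^\times$ is \emph{stratified}, with $q = |T|$ types and exponent $\alpha$, if there are submonoids $N_\tau \subset \{c \in D : T(c) \subset \{\tau\}\}$, for $\tau \in T$, with the following properties.
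\begin{enumerate}
\item[(S1)] Each $E \in \mathcal F(P_\tau)$ with $|E| = \alpha$ is divisible by $\partial c$ for some $c \in N_\tau \setminus D^\times$.
\item[(S2)] If $c \in N_\tau$ and $x \in D$ is deep on $\{\tau\}$, then $x \in H$ if and only if $xc \in H$.
\item[(S3)] If $h \in H$, $x \in D$ is deep on $T(h)$, and $xh \in H$, then $x \in H$.
\end{enumerate}
\end{definition}

For the rest of this section $H$ is stratified, with notation as above. Since $|\cdot|$ is positive on non-units, all sets of lengths of $H$ are finite and non-empty. To \emph{extract} $c$ from $E \in \mathcal F(P_\tau)$ means to choose $c \in N_\tau$ with $\partial c \mid E$. By repeated use of (S1), we can always extract $c$ with $|E| - |c| < \alpha$, and if $|E| \ge 2\alpha$, we can also extract $c$ with $\alpha \le |c| < 2\alpha$.

A set of types is \emph{full} if it equals $T(h)$ for some non-unit $h \in H$. A finite non-empty union of full sets is full.

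\begin{lemma} \label{lem:basic}
Let $\Theta \subset T$ be full and $a \in H$.
\begin{enumerate}
\item If $c_\tau \in N_\tau$ and $|c_\tau| \ge \alpha$ for all $\tau \in \Theta$, then $\prod_{\tau \in \Theta} c_\tau \in H$.
\item If $|a|_\tau \ge 3\alpha$ for all $\tau \in \Theta$, then $a = bb'$ with non-units $b, b' \in H$ and $|b| \le 2\alpha q$. In particular, if $u$ is an atom, then $\{\tau : |u|_\tau \ge 3\alpha\}$ contains no full set.
\item If $n \in \N$ and $\{\tau : |a|_\tau > n\}$ contains no full set, then $\max \Le(a) \le nq$.
\item If $x \in D$, $|x|_\tau \ge 2\alpha$, $c \in N_\tau$, and $xc$ is an atom of $H$, then so is $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\Theta = T(h)$ with $h \in H$. Then $h^\alpha \prod c_\tau \in H$ by (S2), and (S3) allows us to cancel $h^\alpha$.

2. For each $\tau \in \Theta$ extract $c_\tau$ with $\alpha \le |c_\tau| < 2\alpha$ from the primes of $a$. Then $b = \prod c_\tau \in H$ by part 1. The element $b' = a/b \in D$ is deep on $\Theta$, so it lies in $H$ by (S3).

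3. The type set of an atom is full. Hence each atom in a factorization of $a$ contains a prime of a type $\tau$ with $|a|_\tau \le n$, and $a$ has at most $nq$ such primes.

4. By (S2), $x$ is a non-unit of $H$. If $x = yz$ with non-units $y, z \in H$, then one factor, say $y$, is deep on $\{\tau\}$. So $yc \in H$, and $xc = (yc)z$ is not an atom.
\end{proof}

\subsection{Local tameness and the catenary degree}
Atoms may have arbitrarily many primes, and a product of two atoms may have arbitrarily long factorizations. The next lemma controls the shortest ones.

\begin{lemma} \label{lem:min}
If $y \in H$ divides a product of $m \ge 1$ atoms of $H$ in $D$, then $\min \Le(y) \le 8\alpha q m$.
\end{lemma}

\begin{proof}
Let $y \mid_D v_1 \cdots v_m$ with atoms $v_i$. Set $n = (2m+1)\alpha$ and $\Theta = \{\tau : |y|_\tau > n\}$, and let $\Gamma$ be the union of the full subsets of $\Theta$. If $\Gamma = \emptyset$, we apply Lemma \ref{lem:basic}.3. So suppose that $\Gamma$ is full.

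Let $\tau \in \Gamma$. From the primes of $y$ of type $\tau$ we successively extract $c_{1,\tau}, \dots, c_{m,\tau}$ with $\alpha \le |c_{i,\tau}| < 2\alpha$, and then we set aside $\alpha$ further primes. The product of the remaining primes of type $\tau$ can be written as $E_{1,\tau} \cdots E_{m,\tau}$ with $E_{i,\tau} \mid \partial v_i$. We extract $c'_{i,\tau}$ from $E_{i,\tau}$, leaving fewer than $\alpha$ primes.

By Lemma \ref{lem:basic}.1, $y_i = \prod_{\tau \in \Gamma} c_{i,\tau} c'_{i,\tau}$ lies in $H$. If $|y_i|_\tau > 5\alpha$, then $|v_i|_\tau \ge 3\alpha$. So parts 2 and 3 of Lemma \ref{lem:basic} give $\max \Le(y_i) \le 5\alpha q$. The element $y_0 = y/(y_1 \cdots y_m) \in D$ is deep on $\Gamma$, whence $y_0 \in H$ by (S3). For $\tau \in \Gamma$ we have $|y_0|_\tau \le (m+1)\alpha \le n$. Thus $\{\tau : |y_0|_\tau > n\} \subset \Theta \setminus \Gamma$ contains no full set, and $\max \Le(y_0) \le nq$. Altogether, $\min \Le(y) \le 5\alpha q m + nq \le 8\alpha q m$.
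\end{proof}

From now on we use the constants
\[
\kappa = 25\alpha^2q^2 \qquad \text{and} \qquad s = 3\alpha\kappa^2 q \,.
\]

\begin{proposition} \label{prop:tame}
For every atom $u$ we have $\mathsf t(H,u) \le 1 + 8\alpha q(|u| + \alpha q)$. Moreover, $\mathsf c(H) \le \kappa$.
\end{proposition}

\begin{proof}
Consider a factorization of $a \in uH$. We select at most $|u|$ of its atoms whose product is divisible by $u$ in $D$. Adding at most $\alpha$ atoms for each type, we obtain a subproduct $w$ of $m \le |u| + \alpha q$ atoms such that, for each $\tau$, either $|w/u|_\tau \ge \alpha$ or $|a/w|_\tau = 0$. Then $w/u$ is deep on $T(a/w)$ and $(w/u)(a/w) \in H$, so $w/u \in H$ by (S3). By Lemma \ref{lem:min}, the $m$ selected atoms can be replaced by $u$ and at most $8\alpha q m$ further atoms. This is the first assertion.

For the second we argue by induction on $|a|$, as in the proof of \cite[Theorem 4.1.1]{GGT}. If $\max \Le(a) \le 3\alpha q$, then any two factorizations of $a$ have distance at most $\kappa$. Otherwise, by parts 3 and 2 of Lemma \ref{lem:basic}, there is an atom $u \mid_H a$ with $|u| \le 2\alpha q$. Then $\mathsf t(H,u) \le \kappa$, so every factorization of $a$ is within distance $\kappa$ of one containing $u$. Those containing $u$ are joined by the induction hypothesis for $a/u$.
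\end{proof}

\begin{lemma} \label{lem:witness}
Let $y \in H$ and $k, l \in \Le(y) \cap \llb 1, \kappa \rrb$. Then there is $b \in H$ with $b \mid_D y$, $|b| \le s$, and $k, l \in \Le(b)$.
\end{lemma}

\begin{proof}
Among all $b \in H$ with $b \mid_D y$ and $k, l \in \Le(b)$ we choose one with $|b|$ minimal, say $b = u_1 \cdots u_k = w_1 \cdots w_l$ with atoms $u_i, w_j$. There are $E_{ij} \in \mathcal F(P)$ with $\partial u_i = \prod_j E_{ij}$ and $\partial w_j = \prod_i E_{ij}$. If $|b| > s$, then some $E_{ij}$ has more than $3\alpha$ primes of one type, and from these we extract $c$ with $1 \le |c| \le \alpha$. By Lemma \ref{lem:basic}.4, both $u_i/c$ and $w_j/c$ are atoms. So $b/c$ contradicts the choice of $b$.
\end{proof}

\subsection{The Structure Theorem}

\begin{theorem} \label{thm:structure}
A stratified monoid with $q$ types and exponent $\alpha$ is locally tame, has catenary degree at most $25\alpha^2q^2$, and satisfies the Structure Theorem for Sets of Lengths with a bound depending only on $\alpha$ and $q$.
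\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:tame}, only \eqref{eq:stsl} remains to be shown.

\smallskip
\emph{Reduction to squarefree elements.} Let $\widetilde D$ consist of the pairs $(x,E) \in D \times \mathcal F(P \times \N)$ such that $E$ projects onto $\partial x$. Then $(x,E) \mapsto E$ is a divisor homomorphism. If we give $(p,i)$ the type of $p$ and take the preimages of $H$ and of the $N_\tau$, then we obtain a stratified monoid with the same $\alpha$ and $q$. Every decomposition $x = x'x''$ in $H$ lifts to a decomposition of $(x,E)$, so $\Le((x,E)) = \Le(x)$. Since every $x \in H$ has a lift with $E$ squarefree, it suffices to study $\Le(a)$ when $\partial a$ is squarefree.

We fix such an $a \in H$ and let $X$ be its set of primes. If $x \mid_D a$, we write $[x] \subset X$ for the set of primes of $x$. We say that $x$ \emph{lies in} $Y \subset X$ if $x \mid_D a$ and $[x] \subset Y$. Elements lying in $X$ are \emph{disjoint} if their sets of primes are.

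\smallskip
\emph{Constants.} Fix $r \in \N$, depending only on $\kappa$, such that for each non-empty $A \subset \llb 1, \kappa \rrb$ the set $\{\sum_{\delta \in A} k_\delta \delta : k_\delta \in \llb 0, r \rrb\}$ contains an arithmetic progression with difference $\gcd A$ and $\kappa + 1$ terms. This is possible because all large multiples of $\gcd A$ are sums of elements of $A$. For $n \in \N$ we define
\begin{align*}
m(n) &= n(q + \kappa s) + 4\alpha q\,, & g(n) &= 4\alpha q + (\kappa+2)\alpha q\, m(n) + \kappa r s\,,\\
f(n) &= m(n) + g(n) + 4\alpha\,, & M_1(n) &= 8\alpha q \bigl(m(n) + g(n) + \alpha q\bigr)\,.
\end{align*}
Let $n_0 = 1$ and $n_{i+1} = f(n_i)$. We show that $M = M_1(n_{\kappa+q}) + m(n_{\kappa+q}) + \kappa r s$ is a bound as required.

\smallskip
\emph{Rare and frequent distances.} For $\delta \in \llb 1, \kappa \rrb$, a \emph{$\delta$-witness} is an element $b \in H$ lying in $X$ such that $|b| \le s$ and two elements of $\Le(b)$ differ by $\delta$. Let $\nu_\delta$ be the maximal number of pairwise disjoint $\delta$-witnesses. One of the intervals $\llb n_i + 1, n_{i+1} \rrb$ with $i \in \llb 0, \kappa + q \rrb$ contains none of the $\kappa + q$ numbers $\nu_\delta$ and $|a|_\tau$. We put $n = n_i$ for such an $i$. We call $\delta$ (resp., $\tau$) \emph{rare} if $\nu_\delta \le n$ (resp., $|a|_\tau \le n$), and \emph{frequent} otherwise. In the latter case the number in question exceeds $f(n)$.

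For each rare $\delta$ we choose $\nu_\delta$ disjoint $\delta$-witnesses. Let $X_0$ consist of the primes of all these witnesses and of the primes in $X$ of rare type. Then $|X_0| \le n(q + \kappa s)$. Let $\Gamma$ be the union of all full sets consisting of frequent types, and let $X_1$ be the set of primes in $X \setminus X_0$ with type in $\Gamma$. By the definition of $\Gamma$,
\begin{equation} \label{eq:X1}
\text{every element of $H$ that lies in $X \setminus X_0$ lies in $X_1$.}
\end{equation}
If $\Gamma = \emptyset$, then every atom dividing $a$ meets $X_0$, so $\max \Le(a) \le |X_0| < M$ and we are done. Thus we may suppose that $\Gamma$ is full. Each type in $\Gamma$ occurs at least $g(n) + 4\alpha$ times in $X_1$. We call $y \in D$ \emph{large} if it lies in $X_1$ and $|X_1 \setminus [y]| \le g(n)$. Large elements are deep on $\Gamma$. Finally, $d$ denotes the greatest common divisor of the frequent $\delta$, with $d = 0$ if there are none.

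\begin{claim} \label{cl:1}
If $h \in H$ lies in $X_1$, then $\Le(h)$ is contained in one residue class $\lambda(h) \in \Z/d\Z$.
\end{claim}

Any two factorizations of $h$ are joined by a chain in which each step replaces $k \le \kappa$ atoms by $l \le \kappa$ atoms. If $k \ne l$ in some step, then Lemma \ref{lem:witness} yields a $|k-l|$-witness lying in $X_1$. It is disjoint from $X_0$, so $|k-l|$ cannot be rare. Hence $d$ divides $k - l$, and the claim follows. Clearly, $\lambda(hh') = \lambda(h) + \lambda(h')$ if $h$ and $h'$ are disjoint.

\begin{claim} \label{cl:2}
If $y \in H$ is large and $\ell \in \Le(a)$, then there is $\ell' \in \Le(y)$ with $|\ell - \ell'| \le M_1(n)$.
\end{claim}

In a factorization of $a$ of length $\ell$ we select the atoms that do not lie in $[y]$. By \eqref{eq:X1}, each of them meets $X_0 \cup (X_1 \setminus [y])$. We add at most $\alpha q$ atoms so that the product $w$ of the selected atoms contains at least $\alpha$ primes of $[y]$ of each type in $\Gamma$. The number $j$ of selected atoms is at most $m(n) + g(n) + \alpha q$. The product $h$ of the other $\ell - j$ atoms lies in $[y]$, and $y/h$ is deep on $\Gamma \supset T(h)$. So $y/h \in H$ by (S3). Since $y/h \mid_D w$, Lemma \ref{lem:min} gives $\min \Le(y/h) \le 8\alpha q j$, and $\ell' = \ell - j + \min \Le(y/h)$ has the required property.

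\smallskip
Suppose that $d = 0$. For each $\tau \in \Gamma$ we extract an element from the primes of type $\tau$ in $X_1$, leaving fewer than $\alpha$ of them. The product $y$ of these elements is large, and $y \in H$ by Lemma \ref{lem:basic}.1. By Claim \ref{cl:1}, $\Le(y)$ is a singleton. So Claim \ref{cl:2} gives $\max \Le(a) - \min \Le(a) \le 2M_1(n) < 2M$, and we are done. From now on, $d \in \llb 1, \kappa \rrb$.

We need to extend $\lambda$ to certain elements outside $H$. We choose disjoint elements $e_0, e_1$ lying in $X_1$, each of the form $\prod_{\tau \in \Gamma} c_\tau$ with $c_\tau \in N_\tau$ and $\alpha \le |c_\tau| < 2\alpha$. They belong to $H$ and are deep on $\Gamma$. Let $X_2 = X_1 \setminus [e_0e_1]$, and let $\mathcal E$ be the set of elements lying in $X_2$ that are products of elements of $H \cup \bigcup_{\tau \in \Gamma} N_\tau$. For $x \in \mathcal E$ we have $xe_0, xe_1 \in H$ by (S2), and we define
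\[
\lambda^*(x) = \lambda(xe_0) - \lambda(e_0) \,.
\]
If $x \in \mathcal E \cap H$, then $\lambda^*(x) = \lambda(x)$. The identity $(xe_0)e_1 = (xe_1)e_0$ shows that $\lambda^*(x) = \lambda(xe_1) - \lambda(e_1)$ for all $x \in \mathcal E$. If $x, x' \in \mathcal E$ are disjoint, then $(xx'e_0)e_1 = (xe_0)(x'e_1)$ therefore yields
\begin{equation} \label{eq:additive}
\lambda^*(xx') = \lambda^*(x) + \lambda^*(x') \,.
\end{equation}

\begin{claim} \label{cl:3}
Let $\ell \in \Le(a)$. Then $a = u_1 \cdots u_j x$, where $j \le m(n)$, the $u_i$ are atoms, $x \in H$ lies in $X_1$, $|X_1 \setminus [x]| \le g(n) - \kappa r s$, and $j + \lambda(x) = \ell + d\Z$.
\end{claim}

In a factorization of $a$ of length $\ell$, let $u_1, \dots, u_j$ be the atoms that do not lie in $X_2$, and let $x$ be the product of the others. By \eqref{eq:X1}, each $u_i$ meets $X_0 \cup [e_0e_1]$, so $j \le m(n)$. We have $x \in \mathcal E$ and $j + \lambda^*(x) = \ell + d\Z$.

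Suppose that some $u_i$ contains at least $(\kappa+2)\alpha$ primes of $X_2$ of one type $\tau$. From these we extract $d$ disjoint non-units, each with at most $\alpha$ primes. By \eqref{eq:dav} and \eqref{eq:additive}, some non-empty subproduct $c \in N_\tau$ of them satisfies $\lambda^*(c) = 0$. We replace $u_i$ by $u_i/c$ and $x$ by $xc$. The new $u_i$ is an atom by Lemma \ref{lem:basic}.4, the new $x$ is in $\mathcal E$, and $\lambda^*(x)$ is unchanged.

We repeat this step as long as possible. In the end, $|X_1 \setminus [x]| \le 4\alpha q + (\kappa+2)\alpha q j \le g(n) - \kappa r s$. In particular, $x$ is deep on $\Gamma = T(e_0)$. As $xe_0 \in H$, property (S3) gives $x \in H$, and the claim is proved.

\smallskip
Now let $\ell \in \Le(a)$, and let $j$ and $x$ be as in Claim \ref{cl:3}. We choose, one after the other, $r$ witnesses for each frequent $\delta$, all of them disjoint and lying in $[x]$. To see that this is possible, note that at each stage at most $|X_0| + g(n) < f(n)$ primes belong to $X_0$, to $X_1 \setminus [x]$, or to an earlier witness. One of the more than $f(n)$ disjoint $\delta$-witnesses avoids these primes, and it lies in $[x]$ by \eqref{eq:X1}.

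Let $b$ be the product of the chosen witnesses, so that $|b| \le \kappa r s$. By the choice of $r$, there is $l \le |b|$ such that
\[
\{l, l + d, \dots, l + \kappa d\} \subset \Le(b) \,.
\]
Together with Claim \ref{cl:1}, this shows that $d \in \Delta(H)$. The element $y = x/b$ is large, and $y \in H$ by (S3). Consecutive elements of $\Le(y)$ differ by a multiple of $d$ which is at most $\kappa$. Moreover,
\[
j + \Le(b) + \Le(y) \subset j + \Le(x) \subset \Le(a) \cap (\ell + d\Z) \,.
\]
Hence $\Le(a)$ contains every element of $\ell + d\Z$ between $j + l + \min \Le(y)$ and $j + l + \max \Le(y)$. By Claim \ref{cl:2}, the first of these numbers is at most $\min \Le(a) + M$, and the second is at least $\max \Le(a) - M$. Since $d$ does not depend on $\ell$, we obtain \eqref{eq:stsl}.
\end{proof}

\section{Mori domains and Noetherian domains} \label{sec:domains}

\subsection{Pullbacks} \label{subsec:pullback}
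Let $D$ be a Krull domain, and let $J = J_1 \uplus \dots \uplus J_n$ be a finite set, where $n \ge 0$ and all $J_i$ are non-empty. For $j \in J$, let $\varphi_j \colon D \to B_j$ be a homomorphism into a local ring with nilpotent maximal ideal, and let $\mf P_j$ be the preimage of this ideal. For $i \in \llb 1,n \rrb$, let $C_i$ be a subring of $\prod_{j \in J_i} B_j$ all of whose non-units are nilpotent. We put $\Phi_i = (\varphi_j)_{j \in J_i}$ and
\begin{equation} \label{eq:pullback}
R = \{x \in D : \Phi_i(x) \in C_i \text{ for all } i \in \llb 1,n \rrb\} \,.
\end{equation}
For $\tau \subset J$, let $M_\tau$ be the monoid of all $x \in D^\bullet$ with $x \notin \mf P_j$ for $j \notin \tau$. We call $x \in M_\tau$ \emph{$\tau$-neutral at $i$} if there is $\gamma \in C_i^\times$ with $\varphi_j(x) = \gamma_j$ for all $j \in J_i \setminus \tau$, and \emph{$\tau$-neutral} if this holds for every $i$. Consider the following condition.
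\begin{enumerate}
\item[(N)] There is $k \in \N$ such that, for every $\tau \subset J$, any $k$ elements of $M_\tau$ have a non-empty subproduct that is associated in $D$ to a $\tau$-neutral element.
\end{enumerate}

\begin{proposition} \label{prop:pullback}
If $\mathcal C(D)$ is finite and {\rm (N)} holds, then $R^\bullet \subset D^\bullet$ is stratified.
\end{proposition}

\begin{proof}
If $x \in R \cap D^\times$, then no $\Phi_i(x)$ is nilpotent, so $\Phi_i(x) \in C_i^\times$ for all $i$ and $x \in R^\times$. We define the type of $\mf q \in \mf X(D)$ as $\{j \in J : \mf q \subset \mf P_j\}$, and we let $N_\tau$ be the monoid of $\tau$-neutral elements all of whose primes have type $\tau$. Let $\nu \in \N$ be such that the $\nu$-th power of the maximal ideal of each $B_j$ is zero, and set $\alpha = |\mathcal C(D)| \max\{k, \nu\}$.

By \eqref{eq:dav}, a product of $\alpha$ primes of type $\tau$ is divisible by $\partial(x_1 \cdots x_t)$, where $t = \max\{k,\nu\}$ and $x_1, \dots, x_t$ are non-units of $D$. These elements lie in $M_\tau$, so (N) gives (S1). They also lie in $\mf P_j$ for all $j \in \tau$, whence
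\begin{equation} \label{eq:zero}
\varphi_j(x) = 0 \quad \text{if $|x|_\tau \ge \alpha$ and $j \in \tau$.}
\end{equation}
For $x$ and $c$ as in (S2), it follows that $\Phi_i(xc) \in \Phi_i(x) C_i^\times$ for all $i$. This proves (S2).

Finally, let $x$ and $h$ be as in (S3), and fix $i$. If $\Phi_i(h) \in C_i^\times$, then $\Phi_i(xh) \in C_i$ implies $\Phi_i(x) \in C_i$. Otherwise $\Phi_i(h)$ is nilpotent, so $h \in \mf P_j$ for all $j \in J_i$. Then every $j \in J_i$ belongs to some $\tau \in T(h)$, and $\Phi_i(x) = 0$ by \eqref{eq:zero}. Thus $x \in R$.
\end{proof}

\subsection{Mori domains}
The hypotheses of the next theorem are those of \cite[Corollary 1.2]{Zh}, and they originate in \cite{GH, Ka16}. They hold, in particular, if the conductor is non-zero, both class groups are finite, and $\widehat R/\mf f$ is artinian.

\begin{theorem} \label{thm:mori}
Let $R$ be a Mori domain with conductor $\mf f = (R : \widehat R) \ne \{0\}$, and let $S$ be its monoid of regular elements. Suppose that $\mathcal C_v(R)$ and $\mathcal C(\widehat R)$ are finite and that $S^{-1}\widehat R/S^{-1}\mf f$ is quasi-artinian. Then $R^\bullet$ is stratified. In particular, the Structure Theorem for Sets of Lengths holds for $R$.
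\end{theorem}

\begin{proof}
Let $D = \widehat R$, with quotient field $K$. We write $B = S^{-1}D/S^{-1}\mf f = \prod_{j \in J} B_j$ with local rings $B_j$, and we let $\varphi = (\varphi_j) \colon D \to B$ be the natural map and $C = S^{-1}R/S^{-1}\mf f$. By the definition of $S$, we have $R = D \cap S^{-1}R = \varphi^{-1}(C)$. If $y \in (R : \mf f)$, then $y\mf f$ is an ideal of $D$ contained in $R$, so $y \mf f \subset \mf f$ and $y \in D$. Thus $D = (R : \mf f)$ is a divisorial fractional ideal of $R$.

\smallskip
\emph{$R$ has the form \eqref{eq:pullback}.} Let $c \in C$, and let $c' \in B$ have the coordinate $c_j^{-1}$ if $c_j \in B_j^\times$ and the coordinate $0$ otherwise. We show that $c' \in C$. After multiplying $c$ by a unit of $C$, we may suppose that $c = \varphi(a)$ with $a \in R^\bullet$. The divisorial fractional ideals $D \cap a^{-k}R$ form an ascending chain inside $D$, which is stationary from some $k_0$ on. Localizing at $S$ and reducing modulo $S^{-1}\mf f$, we see that the sets $\{b \in B : c^k b \in C\}$ are equal for all $k \ge k_0$. For $b = (c')^{k_0+1}$ and large $k$ we have $c^k b = c^{k-k_0-1} \in C$. Hence $c' = c^{k_0} b \in C$.

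The primitive idempotents of $C$ give a partition $J = \biguplus J_i$ and a decomposition $C = \prod C_i$. For $c \in C_i$, the idempotent $cc' \in C_i$ is either $0$ or the identity of $C_i$. So $c$ is nilpotent or a unit, as required.

\smallskip
\emph{The group $G = B^\times/C^\times\varphi(D^\times)$ is finite.} First we note that no $\mf q \in \mf X(D)$ contains both $\mf f$ and an element $s \in S$. Otherwise, take $y \in (D : \mf q) \setminus D$. Then $y\mf f \subset D$ and $sy\mf f \subset \mf f$, so $y \mf f \subset R$ because $s$ is regular. This contradicts $(R : \mf f) = D$.

For $\beta \in B^\times$, let $I_\beta = \varphi^{-1}(\beta C)$. This is a fractional ideal of $R$ containing $\mf f$, and $I_\beta I_\gamma \subset I_{\beta\gamma}$. The ideal $\mf a_\beta = I_\beta I_{\beta^{-1}}$ of $R$ contains $\mf f^2$. Clearing denominators in $\beta \beta^{-1} = 1$, we find that it also contains an element $s + f$ with $s \in S$ and $f \in \mf f$, and hence $s^2 = (s+f)(s-f) + f^2 \in \mf a_\beta$. We deduce that, for $y \in K$ and $\beta, \gamma \in B^\times$,
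\begin{equation} \label{eq:colon}
y \mf a_\beta \subset I_\gamma \quad \text{implies} \quad y \in I_\gamma \,.
\end{equation}
Indeed, $y \in D$ because $\mf a_\beta$ lies in no height-one prime of $D$, and $\varphi(y) \in \gamma C$ because $\varphi(s) \in C^\times$.

As $I_1 = R$, it follows from \eqref{eq:colon} that $(R : \mf a_\beta) = R$ and $(R : I_{\beta^{-1}}) = I_\beta$. So $I_\beta$ is divisorial and $v$-invertible. Suppose that $I_\beta = zI_\gamma$ with $z \in K^\times$. Then $z \mf a_\gamma \subset I_{\beta\gamma^{-1}}$, whence $z \in I_{\beta\gamma^{-1}}$, and by symmetry $z^{-1} \in I_{\gamma\beta^{-1}}$. Thus $z \in D^\times$ and $\varphi(z) \in \beta\gamma^{-1}C^\times$. This shows that $|G| \le |\mathcal C_v(R)|$.

\smallskip
\emph{Condition} (N) \emph{holds.} Let $\tau \subset J$. We send $x \in M_\tau$ to the class in $G$ of the unit with coordinates $\varphi_j(x)$ for $j \notin \tau$ and $1$ for $j \in \tau$. This is a homomorphism, and each element of its kernel is associated in $D$ to a $\tau$-neutral element. So (N) follows from \eqref{eq:dav}, and we conclude by Proposition \ref{prop:pullback} and Theorem \ref{thm:structure}.
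\end{proof}

\subsection{Noetherian domains}
For Noetherian domains no hypothesis on the residue ring is needed, provided that all the groups $\mathcal C_\Sigma(R)$ are taken into account.

\begin{theorem} \label{thm:noetherian}
Let $R$ be a Noetherian domain whose integral closure $D$ is a finitely generated $R$-module, and suppose that $\mathcal C_\Sigma(R)$ is finite for every $\Sigma \subset \Ass_R(D/R)$. Then $R^\bullet$ is stratified. In particular, $R$ is locally tame, has finite catenary degree, and satisfies the Structure Theorem for Sets of Lengths.
\end{theorem}

\begin{proof}
We number $\mathscr P = \{\mf p_1, \dots, \mf p_n\}$ so that $\mf p_i \subset \mf p_k$ implies $i \le k$. Let $R = Q_1 \cap \dots \cap Q_n$ be a primary decomposition of the $R$-submodule $R$ of $D$, where $Q_i$ is $\mf p_i$-primary, and choose $N \in \N$ with $\mf p_i^N D \subset Q_i$ for all $i$. Since $D \cap (Q_i)_{\mf p_i} = Q_i$, we have
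\begin{equation} \label{eq:primary}
R = \{x \in D : x \in R_{\mf p_i} + \mf p_i^N D_{\mf p_i} \text{ for all } i \in \llb 1,n \rrb\} \,.
\end{equation}
The artinian ring $D_{\mf p_i}/\mf p_i^N D_{\mf p_i}$ is a product of local rings $B_j$, $j \in J_i$, one for each prime $\mf P_j$ of $D$ lying over $\mf p_i$. With $C_i$ the image of $R_{\mf p_i}$ in this ring, \eqref{eq:primary} is of the form \eqref{eq:pullback}. As $\mathcal C(D) = \mathcal C_\emptyset(R)$ is finite, it remains to verify (N).

Fix $\tau \subset J$, and let $M^{(k)}$ be the monoid of elements of $M_\tau$ that are $\tau$-neutral at $1, \dots, k$. For each $k \in \llb 1,n \rrb$ we construct a homomorphism $\psi$ from $M^{(k-1)}$ into a finite group whose kernel is contained in $D^\times M^{(k)}$. Then (N) follows by applying \eqref{eq:dav} successively for $k = 1, \dots, n$ to disjoint subproducts.

Let $I = J_k \setminus \tau$. If $I = \emptyset$, then $M^{(k)} = M^{(k-1)}$, so we suppose that $I \ne \emptyset$. Let $A$ be the ring of all $x \in D$ such that, for each $i < k$, the family $(\varphi_j(x))_{j \in J_i \setminus \tau}$ is the projection of an element of $C_i$. Then $R \subset A \subset D$. Since non-units of $C_i$ are nilpotent, $M^{(k-1)} = M_\tau \cap A$. We set
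\[
\Sigma = \{\mf p_1, \dots, \mf p_k\}\,, \qquad \bar B = \prod_{j \in I} B_j\,, \qquad \bar\varphi = (\varphi_j)_{j \in I} \colon D_\Sigma \to \bar B\,,
\]
and we let $V \subset \bar B^\times$ be the projection of $C_k^\times$. Then $\bar\varphi$ induces a homomorphism
\[
\psi \colon M^{(k-1)} \to \bar B^\times / V\bar\varphi(A^\times) \,.
\]
If $\psi(x) = 1$, then $x/\varepsilon \in M^{(k)}$ for some $\varepsilon \in A^\times$. We are left to show that $\psi$ has finite image.

Let $x \in M^{(k-1)}$ and $\mf b = A \cap \ker \bar\varphi$. We assert that $xA + \mf b \not\subset \mf P_j$ whenever $j \in J_i$ and $i \le k$. Indeed, if $\mf b \subset \mf P_j$, then $\mf P_{j'} \cap A \subset \mf P_j \cap A$ for some $j' \in I$. Contracting to $R$, we get $\mf p_k \subset \mf p_i$, so $i = k$. Since $A$ is integral over $R$, the two primes of $A$ are equal, and $x \notin \mf P_{j'}$ gives $x \notin \mf P_j$. By prime avoidance for cosets \cite[Theorem 124]{Kap}, some $x' \in x + \mf b$ lies in none of these $\mf P_j$. Then $x'$ is a unit of $D_\Sigma$, hence of $A_\Sigma$, and $\bar\varphi(x') = \bar\varphi(x)$. As $\bar\varphi(R_\Sigma^\times) \subset V$, the image of $\psi$ is contained in a homomorphic image of $A_\Sigma^\times / R_\Sigma^\times A^\times$.

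For $i \le k$ we have $\Phi_i(U_\Sigma) \subset C_i^\times$. Therefore $A_\Sigma \cap D = A$, and so $A_\Sigma^\times \cap D^\times = A^\times$. Thus $A_\Sigma^\times / R_\Sigma^\times A^\times$ embeds into $D_\Sigma^\times / R_\Sigma^\times D^\times$, which is finite by \eqref{eq:embed}.
\end{proof}

We also obtain a characterization of global tameness. It should be compared with the one for finitely primary monoids recalled in \cite[Section 2]{GGT}, and with \cite[Theorems 6.2 and 7.2]{Ka16}, which treat the quasi-artinian case.

\begin{corollary} \label{cor:tame}
For $R$ as in Theorem \ref{thm:noetherian}, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $R$ is globally tame.
\item[(b)] $\rho(R^\bullet) < \infty$.
\item[(c)] $\rho_k(R^\bullet) < \infty$ for all $k \in \N$.
\item[(d)] Only one prime of $D$ lies over each $\mf p \in \Ass_R(D/R)$.
\end{enumerate}
\end{corollary}

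\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are general facts. We keep the notation of the previous proof and of Proposition \ref{prop:pullback}.

(d) $\Rightarrow$ (a) Let $\tau$ be the type of a height-one prime, and take $c \in N_\tau$ with $|c| \ge \alpha$. All $J_i$ are singletons, so \eqref{eq:zero} gives $\Phi_i(c) \in C_i^\times \cup \{0\}$ for all $i$. Thus $c \in R$, and $\{\tau\}$ is full. By Lemma \ref{lem:basic}.2, all atoms $u$ satisfy $|u| < 3\alpha q$, and Proposition \ref{prop:tame} applies.

(c) $\Rightarrow$ (d) Suppose that the union $J'$ of the sets $J_i$ with $|J_i| \ge 2$ is non-empty. For $j \in J_i \subset J'$, some element of $\mf P_j$ lies in no other prime over $\mf p_i$. So there is a height-one prime whose type $\tau_j$ satisfies $\tau_j \cap J_i = \{j\}$. The set $\{\tau_j\}$ is not full, since $\mf P_j \cap R$ is contained in all primes over $\mf p_i$. Take $c_j \in N_{\tau_j}$ with $|c_j| \ge \alpha$, and set $y = \prod_{j \in J'} c_j$. By \eqref{eq:zero}, $y$ is a non-unit of $R$. For every $m \in \N$ we have $c_j^m y \in R$ by (S2), and $\max \Le(c_j^m y) \le q|y|$ by Lemma \ref{lem:basic}.3. Hence $y^{m+|J'|} = \prod_j (c_j^m y)$ has a length at most $q|y||J'|$ and a length greater than $m$, which contradicts (c).
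\end{proof}

\begin{example}
Let $D$ be the semilocalization of $k[x_1, \dots, x_t]$ at finitely many $k$-rational points, where $k$ is any field and $t \ge 2$, and let $\mf J$ be its Jacobson radical. Let $R$ be the preimage in $D$ of a local $k$-subalgebra of $D/\mf J^e$, where $e \in \N$. Then $R$ is a local Noetherian domain, $D$ is factorial, and $D/R$ has finite length. So all groups $\mathcal C_\Sigma(R)$ vanish, and the Structure Theorem holds. If $k$ is infinite and there are at least two points, then $R$ has an infinite residue field, is not weakly Krull, and is not globally tame. Thus none of the earlier criteria recalled in the introduction applies.
\end{example}

\section{Local rings of algebraic varieties} \label{sec:varieties}

\subsection{A characterization}
We need two known results. The first is due to Kainrath \cite{Ka99a} (see also \cite[Theorem 7.4.1]{GHK}): if $G$ is an infinite abelian group and $L \subset \N_{\ge 2}$ is finite and non-empty, then there are $g_1, \dots, g_m \in G$ such that $L$ is the set of all $\ell$ for which $\llb 1,m \rrb$ can be partitioned into $\ell$ minimal zero-sum sets. Here a \emph{zero-sum set} is a non-empty set $I$ with $\sum_{i \in I} g_i = 0$.

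The second is Bertini's theorem \cite[Th\'eor\`eme I.6.3]{Jo}: if $Y$ is a geometrically integral variety of dimension at least two over an infinite field and $Y \to \mathbb A^n$ is an immersion, then the preimage of a general hyperplane is geometrically integral. We use it in the following form. Closely related results on prime divisors in finitely generated algebras are in \cite{Ka99b}.

\begin{lemma} \label{lem:bertini}
Let $D$ be a normal domain, essentially of finite type and of transcendence degree at least two over an infinite perfect field $k$. Let $s \in D^\bullet$, let $\mf a$ be a non-zero ideal, and put $E = \sum_{\mf q} \min\{\mathsf v_{\mf q}(s), \mathsf v_{\mf q}(\mf a)\}\, \mf q$. Then there is a non-zero $f \in s + \mf a$ such that $\dv(f) - E$ is zero or a prime divisor.
\end{lemma}

\begin{proof}
The ring $D$ is a localization of a normal domain $D_0 = k[x_1, \dots, x_n]$ containing $s$ and non-zero generators $t_1, \dots, t_r$ of $\mf a$. After replacing $k$ by its algebraic closure in $D_0$, we may suppose that $Y = \Spec D_0[1/t_1]$ is geometrically integral. Set $x_0 = 1$, and consider
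\[
f = \lambda s + \sum_{i=1}^r \sum_{j=0}^n \lambda_{ij} t_i x_j \quad \text{with } \lambda, \lambda_{ij} \in k \,.
\]
The functions $s/t_1$ and $t_ix_j/t_1$ include $1, x_1, \dots, x_n$. By Bertini's theorem, $f$ generates a prime ideal of $D_0[1/t_1]$ for general coefficients. For each of the finitely many $\mf q \in \mf X(D)$ containing $t_1$, we have $\mathsf v_{\mf q}(f) = \min\{\mathsf v_{\mf q}(s), \mathsf v_{\mf q}(\mf a)\}$ outside a proper linear subspace of the coefficient space. The other primes do not occur in $E$. Since $k$ is infinite, we can meet all these conditions with $\lambda \ne 0$, and then $f/\lambda$ is as required.
\end{proof}

\begin{theorem} \label{thm:converse}
Let $R$ be a domain, essentially of finite type over an infinite perfect field $k$, with integral closure $D$. Suppose that $R$ is local or has transcendence degree at least two over $k$. Then the following statements are equivalent.
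\begin{enumerate}
\item[(a)] $\mathcal C_\Sigma(R)$ is finite for every $\Sigma \subset \Ass_R(D/R)$.
\item[(b)] The Structure Theorem for Sets of Lengths holds for $R$.
\item[(c)] $R$ has finite catenary degree.
\item[(d)] $\Delta(R^\bullet)$ is finite.
\item[(e)] Some finite non-empty subset of $\N_{\ge 2}$ is not a set of lengths of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $R$-module $D$ is finitely generated, and contraction from $D$ to $R$ preserves heights. By Theorem \ref{thm:noetherian}, (a) implies (b) and (c). Each of these implies (d), and (d) implies (e).

(e) $\Rightarrow$ (a) Suppose that some $\mathcal C_\Sigma(R)$ is infinite, and let $L \subset \N_{\ge 2}$ be finite and non-empty. We show that $L \in \mathscr L(R^\bullet)$. If $R$ is local of dimension at most one, then all the groups $\mathcal C_\Sigma(R)$ vanish. So the transcendence degree is at least two.

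Without changing $U_\Sigma$, we may suppose that $\Sigma$ contains every member of $\mathscr P$ that is contained in a member of $\Sigma$. Then every $\mf p \in \mathscr P \setminus \Sigma$ meets $U_\Sigma$. Let $N$ be as in \eqref{eq:primary}, and put $\mf g = (\prod_{\mf p \in \Sigma} \mf p)^{N+1} D$. Localizing the primary decomposition of $R$, we obtain $(\prod_{\mf p \in \Sigma} \mf p)^N D \subset R_\Sigma$. So $\mf g$ lies in the Jacobson radical of $R_\Sigma$, unless $\Sigma = \emptyset$ and $R_\Sigma$ is the quotient field. In both cases,
\begin{equation} \label{eq:unit}
\text{every non-zero element of $U_\Sigma + \mf g$ lies in $R_\Sigma^\times$.}
\end{equation}

\smallskip
\emph{We may suppose that $\Sigma$ contains all members of $\mathscr P$ of height one.} Let $\Sigma'$ be obtained by adding them to $\Sigma$. Then $Z = \mf X_\Sigma \setminus \mf X_{\Sigma'}$ is the finite set of primes lying over $\Sigma' \setminus \Sigma$, and none of them contains $\mf g$. Let $\mf q \in Z$. By the approximation theorem for Krull domains, there is $t \in \mf g$ with valuation $1$ at $\mf q$ and $0$ at the other primes of $Z$. There is also $s \in U_\Sigma$ with valuation at least $2$ at all primes of $Z$. By \eqref{eq:unit}, the divisor of $s + t$ shows that the class of $\mf q$ lies in the image of $\mathcal C_{\Sigma'}(R) \to \mathcal C_\Sigma(R)$. So this map is surjective, and we may replace $\Sigma$ by $\Sigma'$ (and $\mf g$ accordingly).

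Now the ideal $\mf d = \prod_{\mf p \in \mathscr P \setminus \Sigma} \mf p$ meets $U_\Sigma$ and lies in no height-one prime of $D$. By \eqref{eq:primary},
\begin{equation} \label{eq:inR}
R_\Sigma \cap \mf d^N D \subset R \,.
\end{equation}

\smallskip
\emph{Choice of the prime divisors.} Take $g_1, \dots, g_m \in \mathcal C_\Sigma(R)$ for $L$ as in Kainrath's theorem. We may suppose that no $g_i$ is zero. Indeed, a term $0$ can be replaced by a pair $g, -g$ such that neither $g$ nor $-g$ is a subsum of the other terms, and this does not change $L$.

Each prime of $\mf X_\Sigma$ contains an element of $U_\Sigma$, so the class $-g_i$ contains an effective divisor $E_i$ supported on $\mf X_\Sigma$. For each zero-sum set $I$ we choose $h_I \in R_\Sigma^\times$ with $\dv(h_I) = \sum_{i \in I} E_i$; then $h_I \in D$. By the Artin--Rees lemma, there is $e \in \N$ such that
\[
\mf d^e D \cap h_I D \subset h_I \mf d^N D \quad \text{for all zero-sum sets } I \,.
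\]
Let $\mf e_i \subset D$ be the divisorial ideal of $E_i$. We choose $s_i \in U_\Sigma \cap \mf e_i \mf d^e$ and put $\mf a_i = \mf e_i \mf d^e \mf g$. A height-one prime containing $\mf g$ lies over a member of $\Sigma$, so it occurs neither in $\dv(s_i)$ nor in $E_i$. At any other height-one prime, the valuation of $\mf a_i$ is the coefficient of $E_i$ and is at most the valuation of $s_i$. Thus Lemma \ref{lem:bertini} applies to $s_i$ and $\mf a_i$ with $E = E_i$. By \eqref{eq:unit}, it yields $f_i \in R_\Sigma^\times \cap \mf d^e D$ such that $\mf q_i = \dv(f_i) - E_i$ is zero or a prime divisor. The class of $\mf q_i$ is $g_i \ne 0$, so $\mf q_i \in \mf X_\Sigma$.

\smallskip
\emph{Conclusion.} For a zero-sum set $I$, the element $a_I = h_I^{-1} \prod_{i \in I} f_i$ lies in $R_\Sigma^\times \cap \mf d^N D$ and has divisor $\sum_{i \in I} \mf q_i$. Any $x \in R_\Sigma^\times$ with this divisor belongs to $a_I D^\times$, and hence to $R$ by \eqref{eq:inR}. If $I$ is the disjoint union of two zero-sum sets $I'$ and $I''$, then it follows that $x = a_{I'} (x/a_{I'})$ is reducible in $R$.

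Let $a = a_{\llb 1,m \rrb}$. Every divisor of $a$ in $R$ lies in $R_\Sigma^\times$, so every decomposition of $a$ into non-units of $R$ induces a partition of $\llb 1,m \rrb$ into zero-sum sets. By the previous paragraph, every such partition arises in this way, and the factors are atoms exactly when the parts are minimal. Therefore $\Le(a) = L$.
\end{proof}

\subsection{Embedded primes}
The two rings in the next example have the same normalization and trivial $v$-class groups, but they lie on opposite sides of Theorem \ref{thm:converse}.

\begin{example} \label{ex:embedded}
Let $D = \C[x,y]_{(x,y)}$, and consider the local rings
\[
A_1 = \{f \in D : f(x,0) \in \R(x)\} \quad \text{and} \quad A_2 = \Bigl\{f \in D : \frac{\partial f}{\partial y}(x,0) = 0\Bigr\} \,,
\]
with maximal ideals $\mf n_1$ and $\mf n_2$. We put $R_1 = \R + \mf n_1^2$ and $R_2 = \C + \mf n_2^2$. Each $R_i$ is local and essentially of finite type over $\R$, with integral closure $D$, and $A_i/R_i$ is non-zero of finite length. The associated primes of $D/R_i$ are $\mf p = yD \cap R_i$ and the maximal ideal $\mf m$. In particular, $\mf m$ is divisorial. So every $v$-invertible divisorial ideal of $R_i$ is invertible, and $\mathcal C_v(R_i) = \mathcal C(D) = 0$. The regular elements of $R_i$ are its units, and the residue ring of $D$ modulo the conductor has dimension one. Thus Theorem \ref{thm:mori} does not apply.

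The group $\mathcal C_\Sigma(R_i)$ vanishes unless $\Sigma = \{\mf p\}$, and $R_i$ and $A_i$ have the same localization at $\mf p$. Using \eqref{eq:embed} together with the maps $f \mapsto f(x,0)$ and $f \mapsto (f^{-1}\partial f/\partial y)(x,0)$, respectively, we find that
\[
\mathcal C_{\{\mf p\}}(R_1) \cong \C(x)^\times \big/ \R(x)^\times \C[x]_{(x)}^\times = 1 \quad \text{and} \quad \mathcal C_{\{\mf p\}}(R_2) \cong \C(x)/\C[x]_{(x)} \,.
\]
Hence the Structure Theorem holds for $R_1$, whereas every finite non-empty subset of $\N_{\ge 2}$ is a set of lengths of $R_2$. The ring $R_2$ shows that the quasi-artinian hypothesis cannot be removed from Theorem \ref{thm:mori}.
\end{example}

Two natural questions are left open by our methods.

\begin{problem}
1. Theorem \ref{thm:noetherian} applies to complete local domains, but Lemma \ref{lem:bertini} is not available for them. Are the statements of Theorem \ref{thm:converse} equivalent for every complete local Noetherian domain?

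2. In dimension one, the Structure Theorem holds for local Noetherian domains even if the conductor is zero \cite{GR, GGT}. Does Theorem \ref{thm:noetherian} extend to local domains of higher dimension whose integral closure is not a finitely generated module?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ge88}
A.~Geroldinger, \emph{\"Uber nicht-eindeutige Zerlegungen in irreduzible Elemente}, Math. Z. \textbf{197} (1988), 505--529.

\bibitem{Ge16}
A.~Geroldinger, \emph{Sets of lengths}, Amer. Math. Monthly \textbf{123} (2016), 960--988.

\bibitem{GGT}
A.~Geroldinger, F.~Gotti, and S.~Tringali, \emph{On strongly primary monoids, with a focus on Puiseux monoids}, J. Algebra \textbf{567} (2021), 310--345.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

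\bibitem{GH}
A.~Geroldinger and W.~Hassler, \emph{Arithmetic of Mori domains and monoids}, J. Algebra \textbf{319} (2008), 3419--3463.

\bibitem{GK}
A.~Geroldinger and F.~Kainrath, \emph{On the arithmetic of tame monoids with applications to Krull monoids and Mori domains}, J. Pure Appl. Algebra \textbf{214} (2010), 2199--2218.

\bibitem{GR}
A.~Geroldinger and M.~Roitman, \emph{On strongly primary monoids and domains}, Commun. Algebra \textbf{48} (2020), 4085--4099.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{Factorization theory in commutative monoids}, Semigroup Forum \textbf{100} (2020), 22--51.

\bibitem{Jo}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics, vol. 42, Birkh\"auser, 1983.

\bibitem{Ka99a}
F.~Kainrath, \emph{Factorization in Krull monoids with infinite class group}, Colloq. Math. \textbf{80} (1999), 23--30.

\bibitem{Ka99b}
F.~Kainrath, \emph{The distribution of prime divisors in finitely generated domains}, Manuscripta Math. \textbf{100} (1999), 203--212.

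\bibitem{Ka16}
F.~Kainrath, \emph{Arithmetic of Mori domains and monoids: the global case}, Multiplicative Ideal Theory and Factorization Theory, Springer Proc. Math. Stat., vol. 170, Springer, 2016, pp.~183--218.

\bibitem{Kap}
I.~Kaplansky, \emph{Commutative Rings}, revised ed., The University of Chicago Press, 1974.

\bibitem{Zh}
Q.~Zhong, \emph{On the arithmetic of Mori monoids and domains}, Glasgow Math. J. \textbf{62} (2020), 313--322.

\end{thebibliography}
\end{document}
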